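\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}
\newtheorem{theoremannounce}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}
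\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Coefficients of Tamagawa numbers]{Commutative versus non-commutative coefficients for equivariant Tamagawa numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the equivariant Tamagawa number conjecture (ETNC) for commutative orders implies the Burns--Flach conjecture for every order in a semisimple algebra $A$, outside a finite set of primes which depends only on $\dim A$. At the remaining primes the Tamagawa number has order bounded in terms of $\dim A$. We also show that the Burns--Flach conjecture for all orders is equivalent to the Fukaya--Kato conjecture on zeta isomorphisms.
\end{abstract}
\maketitle

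The equivariant Tamagawa number conjecture has been stated in three degrees of generality. Kato \cite{Ka} and Fontaine--Perrin-Riou \cite{FPR} consider commutative coefficients. Burns and Flach \cite{BF} allow any order $\fA$ in a finite-dimensional semisimple $\Q$-algebra $A$. Fukaya and Kato \cite{FK} ask for zeta isomorphisms for all $p$-adic Galois representations, motivic or not, over all non-commutative adic rings. For motives, each conjecture contains the previous one. This paper asks how much is really added at each step.\medskip

We start from Braunling's description \cite{Br} of the Tamagawa number $T\Omega(M,\fA)$ of a motive $M$ as an id\`ele class. In terms of the center $\zeta(A)$, it lies in
\begin{equation}
\frac{J(\zeta(A))}{\zeta(A)^{\times}\cdot\prod_{p}\nr(\fA_p^{\times})}, \label{eq_idele}
\end{equation}
and the ETNC says that it vanishes. The construction in \cite{Br} is carried out for regular orders. We are interested in the opposite situation. As $\fA$ shrinks inside a fixed algebra $A$, so do the groups $\nr(\fA_p^\times)$, and the ETNC predicts congruences between $L$-values modulo arbitrarily high powers of arbitrary primes. Our main result says that all but a bounded part of these congruences is already contained in the commutative conjecture.

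Throughout, motives are taken over a number field $F$ and satisfy the standing hypotheses under which Burns and Flach define $T\Omega$, see Convention \ref{conv}.

\begin{theoremannounce}
\label{thm1}For every $d\geq1$ there is an integer $N(d)\geq1$ with the following property. Let $\fA$ be any order in a semisimple $\Q$-algebra of dimension at most $d$, and let $M$ be a motive with a projective $\fA$-structure. Assume the ETNC for commutative orders, for all direct sums of Artin motives and direct summands of powers of $M$. Then
\begin{enumerate}
\item $T\Omega(M,\fA)$ is rational, and its $p$-part vanishes for every prime $p\nmid N(d)$;
\item $N(d)\cdot T\Omega(M,\fA)=0$.
\end{enumerate}
\end{theoremannounce}

The constant depends neither on the order, nor on the motive, nor on $F$.

Behind this lies a statement about $p$-adic orders. Let $\Lambda$ be a $\Z_p$-order in a semisimple $\Q_p$-algebra. A central unit $u$ of this algebra assigns a would-be determinant to every representation of $\Lambda$ over a commutative order $\fB$. If $u$ is the reduced norm of a unit of $\Lambda$, these determinants all lie in $\fB^\times$. Write $C(\Lambda)$ for the group of those $u$ which have the latter property, and $C^1(\Lambda)$ for its maximal pro-$p$ subgroup.

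\begin{theoremannounce}
\label{thm2}For every $d\geq1$ there is an integer $N(d)\geq1$ such that for all primes $p$, all $\Z_p$-orders $\Lambda$ of rank at most $d$ and all $u\in C^1(\Lambda)$, we have $u^{N(d)}\in\nr(\Lambda^\times)$.
\end{theoremannounce}

One cannot take $N(d)=1$ here, see Example \ref{ex_sharp}. To prove the theorem, we view $u$ as a function on a projective moduli scheme of $\Lambda$-modules. Mumford's regularity theorem bounds the degree of this function independently of $\Lambda$. Invariant theory then expresses it through traces, with a bounded denominator. Finally, we isolate a linear term by passing to a valuation ring of residue characteristic zero.\medskip

\begin{center}
$-$ \textit{The second comparison} $-$
\end{center}\medskip

The Fukaya--Kato conjecture implies the one of Burns--Flach; see \cite{Ve} for a survey. Besides covering non-motivic representations, it relates the $L$-values of different motives whose Galois representations are congruent. Huber and Kings \cite{HK} formulate such relations as a separate conjecture, twist invariance. It turns out that nothing is added at this step.

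\begin{theoremannounce}
\label{thm3}Let $p$ be any prime, and assume that all $T\Omega(M,\fA)$ are rational. Then their $p$-parts vanish for all motives $M$ and all orders $\fA$ if and only if there exists a system of $p$-adic zeta isomorphisms in the sense of Fukaya--Kato.
\end{theoremannounce}

Let us be clear about what is not proved. These are implications between conjectures, and they give no new instance of the ETNC. We do not compute $N(d)$, and we have not been able to remove it from Theorem \ref{thm1}. For this reason that theorem says little about a single group ring $\Z[G]$, where only the primes dividing $|G|$ matter. Also, the proof of Theorem \ref{thm3} uses orders of unbounded rank, so the two theorems do not combine into an equivalence of all three conjectures.

The closest earlier work concerns group rings and Iwasawa algebras. There, Ritter--Weiss \cite{RW} and Kakde \cite{Kak} describe reduced norms by units on abelian subquotients, subject to further congruences which have to be verified separately. Their main tool, the integral group logarithm, is not available for a general order. The idea of comparing a motive modulo $p^k$ with an Artin motive is taken from \cite{HK} and \cite{FK}. The use of ultraproducts to obtain uniform bounds follows \cite{DS}.

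\section{An overview by way of an example}

Before giving definitions, we illustrate what has to be shown. Take $a\geq1$ and consider the order
\[
\Lambda=\Z_p\cdot(1,1)+p^{a}\bigl(0\times\mathfrak{sl}_2(\Z_p)\bigr)+p^{2a}\bigl(\Z_p\times M_2(\Z_p)\bigr)
\]
in $\Q_p\times M_2(\Q_p)$. Its rank is $5$ for all $a$, while
\[
\nr(\Lambda^\times)=\{(u_1,u_2)\in\Z_p^\times\times\Z_p^\times\mid u_2\equiv u_1^2\bmod p^{2a}\}.
\]
So the ETNC for such an order predicts a congruence modulo $p^{2a}$.

Let $V_1$ and $V_2$ be the two simple modules. There is an obvious way to get a congruence from the commutative conjecture. The standard lattices in $V_1\oplus V_1$ and $V_2$ agree modulo $p^a$, so they glue to a representation over $\Z_p\times_{\Z/p^a}\Z_p$. This yields $u_2\equiv u_1^2$ modulo $p^a$. No other choice of two lattices does better, even after extending scalars, because the element $(0,\operatorname{diag}(p^a,-p^a))$ kills $V_1$ and has the eigenvalue $p^a$ on $V_2$. We thus miss a factor $p^a$, which is unbounded.

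The remedy is to use all lattices at once. Consider the scheme of all $n$-dimensional representations of $\Lambda$. Its generic fiber is a finite union of orbits, one for each module $V_1^{m_1}\oplus V_2^{m_2}$ of dimension $n$, and $u$ defines the function $u_1^{m_1}u_2^{m_2}$ on it. The commutative conjecture forces this function to be regular on the closure of the generic fiber. It is also invariant under conjugation. If $\GL_n$ were linearly reductive over $\Z_p$, the function would be a polynomial in traces. This is what we want, since the \emph{traces} of $V_1\oplus V_1$ and $V_2$ do agree modulo $p^{2a}$.

Three problems have to be dealt with.\newline
$\left.\qquad\text{\textbf{(a)}}\right.$ Averaging over $\GL_n$ introduces denominators, which grow with the degree of the function. We need a degree bound which does not depend on $\Lambda$. This is \S\ref{sect_I}.\newline
$\left.\qquad\text{\textbf{(b)}}\right.$ We obtain $\log u$ as a polynomial in traces, but we need it to be a single trace, and we may only use boundedly many $n$. This is \S\ref{sect_II}.\newline
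$\left.\qquad\text{\textbf{(c)}}\right.$ The logarithm ignores the prime-to-$p$ part of $u$. This part is in general invisible to commutative representations of $\Lambda$, and it is here that Artin motives are needed. This is \S\ref{sect_Proof1}.

\section{The precise setting}

\subsection{Id\`ele classes}

All orders are full orders in finite-dimensional semisimple algebras over $\Q$ or $\Q_p$. In particular, commutative orders are reduced. We write $\nr$ and $\trd$ for the reduced norm and trace, both with values in the center.

Tamagawa numbers lie in the group
\[
\Cl(\fA,\R):=\ker\Bigl(K_0(\fA,\R)\longrightarrow\prod\nolimits_pK_0(\fA_p)\Bigr)
\]
of \cite[\S2.9]{BF}. It has an id\`ele description extending the one of Fr\"ohlich \cite{Fr} for the class group, see \cite{AB} and \cite{Br}. Reduced norms and weak approximation identify it with the group in Equation \ref{eq_idele}. A class is called \emph{rational} if it has a representative $(u_v)_v$ with $u_\infty=1$. In this case the image of $u_p$ in $\zeta(A_p)^\times/\nr(\fA_p^\times)$ is well-defined, and we call it the \emph{$p$-part}. A rational class vanishes if and only if all its $p$-parts do.

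We say that a field $\Phi$ \emph{splits} $A$ if $A\otimes\Phi\cong\prod_{i=1}^sM_{d_i}(\Phi)$. Let $V_1,\ldots,V_s$ be the simple left modules. A central unit $u$ has coordinates $u_i\in\Phi^\times$, and we put
\[
u(W):=\prod\nolimits_iu_i^{m_i}\qquad\text{for}\qquad W\cong\bigoplus\nolimits_iV_i^{m_i}.
\]
For $u=\nr(x)$ this is $\det(x\mid W)$.

Let $\fB\subset B$ be a second order. By a \emph{bimodule} we mean an $(\fA,\fB)$-bimodule $P$ which is finitely generated and projective over $\fB$. It defines a homomorphism of tori $P_*:\zeta(A)^\times\to\zeta(B)^\times$ by $(P_*u)(W)=u(P\otimes_{\fB}W)$. On id\`ele classes, this is the map induced by the functor $-\otimes_{\fA}P$. We use the same notation for $\Z_p$-orders.

\subsection{Motives}

Coefficients act on the right, as in \cite{Br}. A projective $\fA$-structure on $M$ consists of projective $\fA$-lattices $T_v$ in the Betti realizations $H_v(M)$, $v\mid\infty$, which for each prime $\ell$ induce one and the same Galois stable lattice $T_\ell$ in the $\ell$-adic realization \cite[\S3.3]{BF}. Fix one infinite place $v$ for the rest of the paper.

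\begin{convention}
\label{conv}The definition of $T\Omega$ in \cite[\S3--4]{BF} rests on Conjectures 1--3 and the Coherence Hypothesis of loc.\ cit., and on the meromorphic continuation of the $L$-function. We fix a set of motives over $F$ for which these hold, which contains the Artin motives and is closed under direct sums and direct summands. The word ``motive'' always refers to this set.
\end{convention}

We only use two formal properties of $T\Omega$.

\textbf{(F1)} For every bimodule $P$, the motive $M\otimes_{\fA}P$ has a projective $\fB$-structure, and
\[
T\Omega(M\otimes_{\fA}P,\fB)=P_*\,T\Omega(M,\fA).
\]
This is \cite[Theorem 4.1]{BF} for the homomorphism $\fA\to\End_{\fB}(P)$, followed by a Morita equivalence.

\textbf{(F2)} For a $p$-adic representation $T$ over a ring $\Lambda$, let $\Delta_\Lambda(T)$ be the determinant of $R\Gamma_c(\cO_{F,S},T)$. Here $S$ is a finite set containing the infinite, the $p$-adic and the ramified places. Up to canonical isomorphism $\Delta_\Lambda(T)$ does not depend on $S$, and its trivializations form a torsor under $K_1(\Lambda)$. If $T\Omega(M,\fA)$ is rational, the leading term of the $L$-function and the comparison maps $\vartheta_\infty,\vartheta_p$ define a trivialization $z_p(M)$ of $\Delta_{A_p}(T_p\otimes\Q_p)$. It is compatible with $-\otimes_{\fA}P$. The $p$-part of $T\Omega(M,\fA)$ vanishes if and only if $z_p(M)$ is induced by a trivialization of $\Delta_{\fA_p}(T_p)$. See \cite[\S3.4, \S4.3]{BF} and \cite[\S2]{FK}.

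\subsection{Commutative tests}

\begin{definition}
Let $\Lambda$ be a $\Z_p$-order. A \emph{test} for $\Lambda$ is a commutative $\Z_p$-order $\fB$ together with a $(\Lambda,\fB)$-bimodule $P$ which is free of finite rank over $\fB$. Define
\[
C(\Lambda):=\{u\in\zeta(\Lambda\otimes\Q_p)^\times\mid P_*u\in\fB^\times\text{ for all tests }(\fB,P)\}.
\]
Let $C^1(\Lambda)$ be the subgroup of those $u$ for which $u-1$ is topologically nilpotent.
\end{definition}

We have $\nr(\Lambda^\times)\subseteq C(\Lambda)$, because $P_*\nr(x)=\det_{\fB}(x\mid P)$. Testing with lattices in the $V_i$ shows that all coordinates of an element of $C(\Lambda)$ are units.

\begin{lemma}
\label{lem_global}Suppose that $T\Omega(M\otimes_{\fA}P,\fB)=0$ for all commutative orders $\fB$ and all bimodules $P$. Then $T\Omega(M,\fA)$ is rational, and for every $p$ its $p$-part lies in $C(\fA_p)/\nr(\fA_p^\times)$.
\end{lemma}

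\begin{proof}
(Step 1) Let the id\`ele $u$ represent $T\Omega(M,\fA)$, and let $E$ be a number field splitting $A$. Take $B=\zeta(A)\otimes E=E^s$, $\fB=\cO_E^s$, and let $P$ be a stable lattice in $\bigoplus_iV_i$. Then $P_*$ is the inclusion $\zeta(A)\subseteq\zeta(A)\otimes E$. By (F1), the component $u_\infty$ lies in $(\zeta(A)\otimes\R)\cap(\zeta(A)\otimes E)=\zeta(A)$. So the class is rational, and we may assume $u_\infty=1$. Now (F1) gives $P_*u_p\in\fB_p^\times$ for all commutative $\fB$, all $P$ and all $p$.

(Step 2) Let $(\fB',P')$ be a test for $\fA_p$. Enlarge $E$ so that it has a completion $\Phi=E_\lambda$, $\lambda\mid p$, with $\fB'\otimes_{\Z_p}\Phi\cong\Phi^r$. Since $E$ splits $A$, there is an $(A,E^r)$-bimodule $W$ with $W\otimes_E\Phi\cong P'\otimes_{\Z_p}\Phi$. Choose an $(\fA,\cO_E^r)$-stable lattice in $W$. Modify $\cO_E^r$ and this lattice at $\lambda$ only, replacing their completions by $\fB'\otimes\cO_\Phi$ and $P'\otimes\cO_\Phi$. This gives a commutative order $\fB\subset E^r$ and a bimodule $P$. By Step 1, the elements $P'_*u_p^{\pm1}$ lie in $(\fB'\otimes\cO_\Phi)\cap(\fB'\otimes\Q_p)=\fB'$.
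\end{proof}

\subsection{\label{sect_Glue}Gluing a motive to an Artin motive}

Let $M$ have a projective $\fA$-structure, and put $\fE:=\End_{\fA}(T_v)$. Since $T_\ell=T_v\otimes\Z_\ell$, the Galois action is given by homomorphisms $\rho_\ell:G_F\to\fE_\ell^\times$. Fix a prime power $p^k$ and a finite Galois extension $L/F$, with group $G$, through which $\rho_p\bmod p^k$ factors. Define
\begin{align*}
\fD&:=\{(x,y)\in\fE\times\Z[G]\mid x\equiv\rho_p(y)\bmod p^k\},\\
M^\sharp&:=\Hom_A(H_v(M),M)\oplus h^0(\operatorname{Spec}L).
\end{align*}
In the second line $H_v(M)$ is merely an $A$-module, so the first summand is a direct summand of a power of $M$. The order $\fD$ acts on $M^\sharp$ from the right.

The $\ell$-adic realization of $M^\sharp$ is $\fD\otimes\Q_\ell$, and $g\in G_F$ acts by left multiplication with $(\rho_\ell(g),g|_L)$. This element lies in $\fD_\ell$. For $\ell=p$ this holds by the definition of $\fD$, and for $\ell\neq p$ because $\fD_\ell=\fE_\ell\times\Z_\ell[G]$. Hence, the lattices $\fD_\ell$ define a projective $\fD$-structure on $M^\sharp$. We recover both motives, with their lattices, by change of coefficients:
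\begin{equation}
M^\sharp\otimes_{\fD}T_v\cong M,\qquad M^\sharp\otimes_{\fD}\Z[G]\cong h^0(\operatorname{Spec}L). \label{eq_unglue}
\end{equation}

\section{\label{sect_I}Commutative tests I}

Let $\Lambda$ be a $\Z_p$-order of rank at most $d$. The Galois closure of a maximal \'etale subalgebra of $\Lambda\otimes\Q_p$ is a splitting field $\Phi$ with $[\Phi:\Q_p]\leq d!$. Let $\cO$ be its ring of integers and $\Lambda_{\cO}:=\Lambda\otimes\cO$. Realize the simple modules by homomorphisms $\rho_i:\Lambda_{\cO}\to M_{d_i}(\cO)$, and put $\tr_m:=\sum_im_i\tr\rho_i$ for $m\in\Z^s$.

We identify the center of $\Lambda\otimes\Phi$ with $\Hom(\Z^s,\Phi)$. Then $\trd(\Lambda)\otimes\cO$ becomes the lattice
\[
\mathcal{L}:=\{m\mapsto\tr_m(\lambda)\mid\lambda\in\Lambda_{\cO}\},
\]
and for $u\in C^1(\Lambda)$ the element $\log u$ becomes the linear form $m\mapsto\sum_im_i\log u_i$. The isomorphism classes of $n$-dimensional representations form the finite set
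\[
\Sigma_n:=\Bigl\{m\in\Z_{\geq0}^s\Bigm|\sum\nolimits_im_id_i=n\Bigr\}.
\]
Let $\cO[\mathcal{L}]_n\subseteq\cO^{\Sigma_n}$ be the $\cO$-algebra generated by the restrictions of the elements of $\mathcal{L}$.

\begin{proposition}
\label{prop_poly}For all $d,n\geq1$ there is an integer $c(d,n)\geq1$, independent of $p$ and $\Lambda$, such that
\[
c(d,n)\cdot(\log u)|_{\Sigma_n}\in\cO[\mathcal{L}]_n\qquad\text{for all }u\in C^1(\Lambda).
\]
\end{proposition}

We first check that tests suffice to recognize regular functions.

\begin{lemma}
\label{lem_regular}Let $Y$ be a reduced flat $\cO$-scheme of finite type, and let $h$ be a regular function on $Y_\Phi$. Suppose that for every finite flat reduced local $\cO$-algebra $\fB$ and every point of $Y(\fB)$, the pullback of $h$ lies in $\fB$. Then $h$ is regular on $Y$.
\end{lemma}

\begin{proof}
Let $R$ be the completed local ring at a closed point of the special fiber. It is flat over $\cO$, and it is reduced because $Y$ is excellent. Write $h=g/p^a$ with $g\in R$. By faithful flatness of completion, it suffices to prove $g\in p^aR$.

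The ring $R[1/p]$ is a reduced Jacobson ring, and its maximal ideals correspond to the primes $\mathfrak{p}\subset R$ for which $R/\mathfrak{p}$ is finite and flat over $\cO$. So the finite intersections $I$ of such primes form a filtered family with intersection zero. By Chevalley's lemma \cite[Ch.~VIII, \S5, Theorem 13]{ZS}, every power of the maximal ideal of $R$ contains some $I$. The hypothesis for $\fB=R/I$ gives $g\in p^aR+I$ for all $I$. As $p^aR$ is closed, it contains $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_poly}]
There are only finitely many possibilities for $(d_1,\ldots,d_s)$. Thus, we may let all constants depend on these numbers. We may assume $\Sigma_n\neq\varnothing$.

(Step 1) Consider the Grassmannian of rank $n$ quotients of the $\cO$-module $\Lambda_{\cO}^n$, with its Pl\"ucker embedding into a projective space $\mathbb{P}$ over $\cO$. The quotients which are $\Lambda$-modules form a closed subset of the generic fiber. Let $Y$ be its closure, with the reduced structure. Then $Y$ is projective and flat over $\cO$, and $\Lambda$ acts on the tautological quotient bundle over $Y$.

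The isomorphism class of the quotient is a locally constant function $Y_\Phi\to\Sigma_n$. It is surjective, since an $n$-dimensional module has $n$ generators. Let $R_n\subseteq\Phi^{\Sigma_n}$ be the ring of those functions whose pullback to $Y_\Phi$ extends to $Y$. Since $Y$ is proper, $R_n$ is a finite $\cO$-algebra. For $u\in C^1(\Lambda)$ consider the function
\[
u^\bullet:m\longmapsto\prod\nolimits_iu_i^{m_i}.
\]
Every point of $Y(\fB)$ as in Lemma \ref{lem_regular} gives a test $(\fB,P)$, and the pullback of $u^\bullet$ is $P_*u$. Therefore $u^\bullet\in R_n$.

(Step 2) The $\Z_p$-rank of $R_n$ is at most $r:=d!\cdot|\Sigma_n|$. The element $x:=u^\bullet-1$ is topologically nilpotent, so $x^r\in pR_n$. We claim that
\[
v_p(j)\leq v_p(r!)+\lfloor j/r\rfloor\qquad\text{for all }j\geq1.
\]
Indeed, let $p^b\leq r<p^{b+1}$ and $a=v_p(j)$. Then $v_p(r!)\geq b$, and if $a>b$, then $\lfloor j/r\rfloor\geq p^{a-b-1}\geq a-b$. Thus, all terms $r!\,x^j/j$ lie in $R_n$, and we obtain
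\[
r!\cdot(\log u)|_{\Sigma_n}\in R_n.
\]

(Step 3) Up to a linear change of coordinates, $Y_\Phi\subseteq\mathbb{P}_\Phi$ depends only on $n$ and the $d_i$. Hence, so does its Hilbert polynomial, and by flatness this is also the Hilbert polynomial of the special fiber. Mumford's theorem \cite[Lecture 14]{Mu} gives an integer $k$, depending only on this polynomial and on the dimension of the projective space, such that the ideal sheaf of any closed subscheme with this Hilbert polynomial is $k$-regular, over any field.

Let $\mathcal{I}$ be the ideal sheaf of $Y$. By flatness, it restricts to the ideal sheaf of the special fiber. So $H^1(\mathbb{P},\mathcal{I}(k))=0$ by Nakayama's lemma, and
\begin{equation}
H^0(\mathbb{P},\cO(k))\longrightarrow H^0(Y,\cO(k))\quad\text{is surjective.} \label{eq_surj}
\end{equation}

(Step 4) Let $\delta\in\bigwedge^n(\Lambda_{\cO}^n)=H^0(\mathbb{P},\cO(1))$ be the exterior product of the $n$ standard generators of $\Lambda_{\cO}^n$. Given $h\in R_n$, Equation \ref{eq_surj} shows that $h\delta^k$ is a form of degree $k$ in the Pl\"ucker coordinates, with coefficients in $\cO$.

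Let $(\lambda_a)_a$ be a basis of $\Lambda$. Any representation $\rho:\Lambda\to M_n(\overline{\Phi})$ defines a point of $Y$, by sending the standard generators to the standard basis of $\overline{\Phi}{}^n$. At this point $\delta=1$, and the Pl\"ucker coordinates are determinants formed from $n$ columns of the matrices $\rho(\lambda_a)$. So there is a polynomial $f$ over $\cO$, of degree at most $nk$ in the matrix entries, such that
\[
f\bigl((\rho(\lambda_a))_a\bigr)=h(m)\qquad\text{for all }m\in\Sigma_n\text{ and all }\rho\text{ of class }m.
\]

(Step 5) Let $\mathcal{R}$ be the Reynolds operator for the action of $\GL_n$ by simultaneous conjugation, over $\Q$. By \cite[Theorem 1.3]{Pr}, all invariants are polynomials over $\Q$ in the traces of words in the matrices. There are only finitely many monomials of degree at most $nk$. Hence, there is an integer $c\geq1$ such that $c\mathcal{R}$ sends each of them to a polynomial over $\Z$ in such traces.

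The polynomial $f$ is constant on the orbit of each $\rho$, so $\mathcal{R}f$ takes the same value there. The trace of a word, evaluated at a representation of class $m$, is $\tr_m(\lambda)$ for a fixed $\lambda\in\Lambda$. Thus $cR_n\subseteq\cO[\mathcal{L}]_n$. Combine this with Step 2.
\end{proof}

\section{\label{sect_II}Commutative tests II}

We now pass from polynomials in traces to single traces. The sets $\Sigma_n$ are finite, so a polynomial of high degree can agree with a linear form on them, and one cannot simply compare linear terms. Moreover, the various congruences among the $\rho_i$ may hold modulo powers of $p$ of very different sizes. In the limit, these sizes become the prime ideals of a valuation ring of higher rank, and we treat them one at a time.

Let $V$ be a henselian valuation ring \emph{containing $\Q$}, with maximal ideal $\fm$. Let $\Gamma$ be a $V$-algebra which is finite and free as a module, and let $\rho_i:\Gamma\to M_{d_i}(V)$, $1\leq i\leq s$, be representations with linearly independent traces. Define $\tr_m$, $\Sigma_n$, $\mathcal{L}\subseteq\Hom(\Z^s,V)$ and $V[\mathcal{L}]_n$ as before.

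\begin{proposition}
\label{prop_linear}Let $t:\Z^s\to\operatorname{Frac}V$ be a homomorphism such that $t|_{\Sigma_n}\in V[\mathcal{L}]_n$ for all $n$. Then $t\in\mathcal{L}$.
\end{proposition}

We prepare the proof with two lemmas. For a prime ideal $\fq$ of $V$, put
\[
K_{\fq}:=\{m\in\Z^s\mid\tr_m(\Gamma)\subseteq\fq\}.
\]
Since $\Q\subseteq V$, this is a direct summand of $\Z^s$, and all its elements satisfy $\sum_im_id_i=0$. Recall that $V_{\fq}$ is again a henselian valuation ring \cite[\S4.1]{EP}, and that its maximal ideal is $\fq$ itself.

\begin{lemma}
\label{lem_ranks}Every homomorphism $y:\Z^s\to\Z$ which vanishes on $K_{\fq}$ lies in $\mathcal{L}\otimes_VV_{\fq}$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of $V_{\fq}$. Each primitive idempotent of $\Gamma\otimes\kappa$ lifts to an idempotent $e$ of $\Gamma\otimes V_{\fq}$. The form $m\mapsto\tr_m(e)=\sum_im_i\operatorname{rk}\rho_i(e)$ is integer-valued and lies in $\mathcal{L}\otimes V_{\fq}$. If all these forms vanish at $m$, then $\sum_im_i[\rho_i\otimes\kappa]=0$ in the Grothendieck group of $\Gamma\otimes\kappa$-modules, and so $m\in K_{\fq}$. Thus, $y$ vanishes on their common kernel and is a $\Q$-linear combination of them.
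\end{proof}

Put $K:=K_{\fm}$, and let $\mathcal{L}_K\subseteq\Hom(K,\fm)$ be the module of restrictions of elements of $\mathcal{L}$. It is finitely generated and torsion-free, hence free. It spans $\Hom(K,\operatorname{Frac}V)$, because the traces are independent. An element $f=\sum_{h\geq0}f_h$ of the graded ring $\Sym_V\mathcal{L}_K$ defines a function on $K$.

\begin{lemma}
\label{lem_interp}There is a finite set $\Omega\subseteq K$ such that every $f\in\Sym_V\mathcal{L}_K$ which vanishes on $\Omega$ satisfies $f_1\in\fm\mathcal{L}_K$.
\end{lemma}

\begin{proof}
We use induction on the rank of $K$, for all $V$ at once. The case $K=0$ is trivial, so let $K\neq0$.

(Step 1) The values of the elements of $\mathcal{L}_K$ generate a non-zero finitely generated ideal, say $bV$ with $b\in\fm$. Then $\fq:=\bigcap_jb^jV$ is a prime ideal with $b\notin\fq$, and $V_{\fq}=V[1/b]$. Hence, $K':=K_{\fq}$ is a direct summand of $K$ of smaller rank. The induction hypothesis for $V_{\fq}$ gives a finite set $\Omega'\subseteq K'$.

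Choose $m^{(1)},\ldots,m^{(r)}\in K$ lifting a basis of $K/K'$, and let $y_1,\ldots,y_r$ be the dual basis of $\Hom(K/K',\Z)$. These forms extend to $\Z^s$. So by Lemma \ref{lem_ranks} there is some $D\geq1$ with
\begin{equation}
b^Dy_j\in\mathcal{L}_K\qquad\text{for all }j. \label{eq_bD}
\end{equation}
Define $\Omega:=\Omega'\cup\{i\cdot m^{(j)}\mid0\leq i\leq D,\ 1\leq j\leq r\}$, and suppose that $f$ vanishes on $\Omega$.

(Step 2) We have $f_h(m^{(j)})\in b^hV$. Therefore
\[
\sum_{h=0}^Df_h(m^{(j)})\,i^h\equiv0\pmod{b^{D+1}}\qquad\text{for }i=0,\ldots,D.
\]
The Vandermonde matrix of this system is invertible over $\Q$. It follows that $f_1(m^{(j)})\in b^{D+1}V$.

(Step 3) By the choice of $\Omega'$, there is some $\ell\in\fq\mathcal{L}_K$ which agrees with $f_1$ on $K'$. Then
\[
f_1-\ell=\sum\nolimits_j(f_1-\ell)(m^{(j)})\cdot y_j.
\]
The coefficients lie in $b^{D+1}V$, by Step 2 and since $\fq\subseteq b^{D+1}V$. Now Equation \ref{eq_bD} gives $f_1-\ell\in b\mathcal{L}_K$, and so $f_1\in\fm\mathcal{L}_K$.
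\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_linear}]
Each standard basis vector of $\Z^s$ lies in some $\Sigma_n$, so $t$ has values in $V$. By Lemma \ref{lem_ranks} we have $\Hom(\Z^s/K,V)\subseteq\mathcal{L}$. It therefore suffices to show that $t|_K\in\mathcal{L}_K$.

Choose $m^{(0)}\in\Z_{\geq0}^s$ so large that $m^{(0)}+\Omega\subseteq\Z_{\geq0}^s$. This set lies in a single $\Sigma_n$. Write $t$ on it as a polynomial in elements $\ell\in\mathcal{L}$, and substitute $\ell(m^{(0)}+m)=\ell(m^{(0)})+\ell(m)$. We obtain some $g\in\Sym_V\mathcal{L}_K$ which agrees with $t$ on $\Omega$.

Suppose that $t|_K\notin\mathcal{L}_K$. Since $V$ is a valuation ring, there is an $a\in\fm$ such that $at|_K$ lies in $\mathcal{L}_K$, but not in $\fm\mathcal{L}_K$. Then $f:=at|_K-ag$ vanishes on $\Omega$, while $f_1=at|_K-ag_1\notin\fm\mathcal{L}_K$. This contradicts Lemma \ref{lem_interp}.
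\end{proof}

\begin{corollary}
\label{cor_additive}For every $d$ there is an integer $N_0\geq1$ such that $N_0\log u\in\trd(\Lambda)$ for all $p$, all $\Z_p$-orders $\Lambda$ of rank at most $d$, and all $u\in C^1(\Lambda)$.
\end{corollary}

\begin{proof}
Suppose not. Then for each $j\geq1$ we find a prime $p_j$, an order $\Lambda_j$ and an element of $C^1(\Lambda_j)$ whose logarithm $t_j$ satisfies $j!\,t_j\notin\trd(\Lambda_j)$. Choose $\cO_j$, representations and $\mathcal{L}_j$ as in \S\ref{sect_I}. By faithful flatness, $j!\,t_j\notin\mathcal{L}_j$.

Fix a non-principal ultrafilter on the indices $j$. The numbers $s$ and $d_i$ are constant on a set in the ultrafilter. The ultraproduct $\cO^*$ of the $\cO_j$ is a henselian valuation ring of characteristic zero. Its localization $V:=\cO^*\otimes_{\Z}\Q$ is a henselian valuation ring containing $\Q$. The ultraproducts of the algebras $\Lambda_j\otimes\cO_j$ and of their representations give $\Gamma$ and $\rho_1,\ldots,\rho_s$ over $V$, with linearly independent traces. If $\mathcal{L}^*$ is the ultraproduct of the $\mathcal{L}_j$, then $\mathcal{L}=\mathcal{L}^*\otimes\Q$. Let $t$ be the ultraproduct of the $t_j$.

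Fix $n$. Every element of $\cO_j^{\Sigma_n}$ satisfies a monic equation of degree $|\Sigma_n|$. So $\cO_j[\mathcal{L}_j]_n$ is spanned by those monomials in the reduced traces of a basis of $\Lambda_j$ whose exponents are less than $|\Sigma_n|$. This is a finite list which does not depend on $j$. Hence, Proposition \ref{prop_poly} passes to the ultraproduct. As $c(d,n)$ is invertible in $V$, we get $t|_{\Sigma_n}\in V[\mathcal{L}]_n$.

By Proposition \ref{prop_linear}, there is an integer $N\geq1$ with $Nt\in\mathcal{L}^*$. Then $Nt_j\in\mathcal{L}_j$ for infinitely many $j$, which is impossible once $j\geq N$.
\end{proof}

It remains to exponentiate.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $N_0$ be as in Corollary \ref{cor_additive}, and put $p_0:=\max(N_0,\,d+1,\,d!\,d^d)$. Let $u\in C^1(\Lambda)$.

(Step 1) Suppose $p\leq p_0$. Write $N_0\log u=\trd(\lambda)$ with $\lambda\in\Lambda$. Then $\exp(2p\lambda)\in\Lambda^\times$, and $u^{2pN_0}\nr(\exp(2p\lambda))^{-1}$ has logarithm zero. So it is a $p$-power root of unity in a product of fields of degree at most $d$ over $\Q_p$, and its order is at most $2d$. Thus
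\[
N(d):=2\cdot p_0!\cdot N_0\cdot(2d)!
\]
works for all these primes.

(Step 2) Suppose $p>p_0$. We show that $u$ itself lies in $\nr(\Lambda^\times)$. The coordinates of $u-1$ have valuation at least $1/d>1/(p-1)$. So $\log u$ is topologically nilpotent and $\exp(\log u)=u$. Also, $\log u\in\trd(\Lambda)$ because $p\nmid N_0$. We claim that even $\log u\in\trd(\rad\Lambda)$.

This can be checked after a finite unramified extension $W/\Z_p$, which we choose such that $\Lambda_W/\rad\Lambda_W$ is a product of matrix algebras over the residue field of $W$. Modulo its radical and commutators, $\Lambda_W$ is spanned by at most $d$ idempotents $e_\alpha$. So we may write
\[
\log u=\sum\nolimits_\alpha c_\alpha\trd(e_\alpha)+\trd(x)\qquad\text{with }c_\alpha\in W,\ x\in\rad\Lambda_W.
\]
The coordinates of the $\trd(e_\alpha)$ are ranks. They form an integer matrix $D$ with at most $d$ rows and columns, and with entries between $0$ and $d$. Since $\log u$ and $\trd(x)$ are topologically nilpotent, $Dc\equiv0\bmod p$. The non-zero minors of $D$ are prime to $p$, hence so are its non-zero elementary divisors. It follows that $Dc=D(pc')$ for some vector $c'$ over $W$. Since $p\sum_\alpha c'_\alpha e_\alpha$ lies in the radical, this proves the claim.

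(Step 3) Write $\log u=\trd(\lambda)$ with $\lambda\in\rad\Lambda$. Then $\lambda^d\in p\Lambda$ and $d<p-1$, so $\exp(\lambda)$ converges to a unit of $\Lambda$. Its reduced norm is $\exp(\trd\lambda)=u$.
\end{proof}

\section{\label{sect_Proof1}Proof of the first comparison}

We need to deal with the prime-to-$p$ part. Write $G_0$ for the Grothendieck group of finite-dimensional modules.

\begin{lemma}
\label{lem_tame}Let $\Lambda$ be a $\Z_p$-order whose decomposition map
\[
G_0(\Lambda\otimes\overline{\Q}_p)\longrightarrow G_0(\Lambda\otimes\overline{\F}_p)
\]
is surjective. Then $C(\Lambda)=\nr(\Lambda^\times)\cdot C^1(\Lambda)$.
\end{lemma}

\begin{proof}
Let $u\in C(\Lambda)$. Reducing the units $u(W)$ gives a Galois equivariant homomorphism $\bar u:G_0(\Lambda\otimes\overline{\Q}_p)\to\overline{\F}_p^\times$.

(Step 1) We recall the standard fact that, after extending scalars, every representation has a lattice with semisimple reduction. Take any lattice over a sufficiently large ring of integers, with uniformizer $\varpi$. Choose a basis adapted to a composition series of its reduction, of length $r$ say, so that the matrices are block upper triangular modulo $\varpi$. Adjoin $\pi:=\varpi^{1/r}$ and rescale the basis so that the block in position $(i,j)$ gets multiplied by $\pi^{j-i}$. Then all blocks off the diagonal are divisible by $\pi$.

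(Step 2) Suppose that $W$ and $W'$ have the same image under the decomposition map. By Step 1 they have lattices with isomorphic reductions, over some $\cO$ with residue field $\kappa$. The fiber product of these lattices is a test over $\cO\times_\kappa\cO$. Hence $\bar u(W)=\bar u(W')$.

(Step 3) Thus, $\bar u$ descends to a Galois equivariant homomorphism $G_0(\Lambda\otimes\overline{\F}_p)\to\overline{\F}_p^\times$. The ring $\Lambda/\rad\Lambda$ is a product of matrix algebras over finite fields, so every such homomorphism is given by the determinant of one of its units. Lift this unit to $x\in\Lambda^\times$. Then $u\cdot\nr(x)^{-1}\in C^1(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $N(d)$ from Theorem \ref{thm2}. By Lemma \ref{lem_global}, the class $T\Omega(M,\fA)$ is rational. Fix a prime $p$, and form $(M^\sharp,\fD)$ as in \S\ref{sect_Glue}, with $k=1$. Our hypothesis also covers all motives $M^\sharp\otimes_{\fD}P$. So Lemma \ref{lem_global} shows that $T\Omega(M^\sharp,\fD)$ is rational, with $p$-part represented by some $w\in C(\fD_p)$.

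The projection $\fD_p\to\Z_p[G]$ is surjective, and its kernel $p\fE_p\times0$ lies in the radical. Hence, the simple modules of $\fD_p$ in characteristic $p$ are those of $G$. By Brauer's theorem, the decomposition map of a finite group is surjective \cite[Theorem 33]{Se}. So Lemma \ref{lem_tame} applies to $\fD_p$, and we may assume $w\in C^1(\fD_p)$.

By (F1) and Equation \ref{eq_unglue}, the $p$-part of $T\Omega(M,\fA)$ is represented by $u:=(T_v)_*w$. Its coordinates are products of coordinates of $w$, so $u-1$ is topologically nilpotent. Moreover, $u\in C(\fA_p)$ by Lemma \ref{lem_global}. Thus $u\in C^1(\fA_p)$. Note that the rank of $\fD$, over which we have no control, plays no further role.

By Theorem \ref{thm2}, the $p$-part is killed by $N(d)$. As this holds for all $p$, we get (2). Finally, $\nr(\fA_p^\times)$ is open and $u^{p^j}\to1$, so the $p$-part has $p$-power order. This proves (1).
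\end{proof}

\section{Proof of the second comparison}

Following \cite[\S1.4]{FK}, a ring $\Lambda$ is called \emph{adic} if it has a two-sided ideal $I$ such that all $\Lambda/I^n$ are finite of $p$-power order and $\Lambda=\varprojlim\Lambda/I^n$. A representation over $\Lambda$ is a finitely generated projective right $\Lambda$-module with a continuous $G_F$-action which is unramified almost everywhere. Conjecture 2.3.2 of \cite{FK}, stated there for $F=\Q$, predicts the existence of the following.

\begin{definition}
A \emph{system of zeta isomorphisms} consists of trivializations $\mathbf{z}_\Lambda(T)$ of $\Delta_\Lambda(T)$, for all representations $T$ over all adic rings $\Lambda$, with these properties:
\begin{enumerate}
\item They are compatible with isomorphisms and with short exact sequences of representations.
\item We have $\mathbf{z}_{\Lambda'}(T\otimes_\Lambda P)=\mathbf{z}_\Lambda(T)\otimes_\Lambda P$ for every continuous $(\Lambda,\Lambda')$-bimodule $P$ which is finitely generated and projective over $\Lambda'$.
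\item For every motive $M$ with a projective $\fA$-structure, $\mathbf{z}_{\fA_p}(T_p)$ induces $z_p(M)$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm3}]
If such a system exists, all $p$-parts vanish by (3) and (F2). We prove the converse.

(Step 1) Consider triples $\alpha=(\mathcal{S},k,L)$ of the following kind. The set $\mathcal{S}$ is a finite set of motives $M_i$, each equipped with an order $\fA_i$ and a projective $\fA_i$-structure, and $k,L$ are as in \S\ref{sect_Glue} for the motive $\bigoplus_iM_i$ with the order $\prod_i\fA_i$. These triples form a directed set. Let $(M^\sharp_\alpha,\fD_\alpha)$ be the result of gluing, so that
\[
\fD_\alpha\subseteq\Bigl(\prod\nolimits_i\fE_i\Bigr)\times\Z[\Gal(L/F)].
\]
For $\beta\geq\alpha$, the projections restrict to a ring homomorphism $\fD_\beta\to\fD_\alpha$. Change of coefficients along it takes $M^\sharp_\beta$ to $M^\sharp_\alpha$, together with the lattices.

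Let $X_\alpha$ be the set of trivializations of $\Delta_{\fD_{\alpha,p}}(\fD_{\alpha,p})$ which induce $z_p(M^\sharp_\alpha)$. It is non-empty by our hypothesis and (F2). It is a torsor under $SK_1(\fD_{\alpha,p})$, and this group is finite for every $\Z_p$-order \cite[Ch.~2]{Ol}. By (F2) the $X_\alpha$ form an inverse system. Its limit is thus non-empty, and we fix an element of it.

Project this element to the two factors of the orders $\fD_\alpha$. We obtain compatible trivializations $\mathbf{z}_L$ of $\Delta_{\Z_p[G]}(\Z_p[G])$ for all finite quotients $G=\Gal(L/F)$ of $G_F$. For each motive $M$ with projective structure, we also obtain a trivialization $\mathbf{z}_M$ of $\Delta_{\fE_p}(\fE_p)$, such that $\mathbf{z}_M\otimes_{\fE_p}T_p$ induces $z_p(M)$. The two maps $\fD_\alpha\to\fE/p^k$ agree by construction. Therefore
\begin{equation}
\mathbf{z}_M\otimes_{\fE_p}\fE/p^k=\mathbf{z}_L\otimes_{\Z_p[G]}\fE/p^k \label{eq_twist}
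\end{equation}
whenever $\rho_p\bmod p^k$ factors through $G$.

(Step 2) Let $T$ be a representation over a finite adic ring $\Lambda$. The Galois action factors through some $G=\Gal(L/F)$, so $T$ is a $(\Z_p[G],\Lambda)$-bimodule. As a representation, it equals $\Z_p[G]\otimes_{\Z_p[G]}T$ with $G_F$ acting on the first factor only. Define
\[
\mathbf{z}_\Lambda(T):=\mathbf{z}_L\otimes_{\Z_p[G]}T.
\]
This does not depend on $L$, and (2) holds by the associativity of tensor products. An isomorphism or a short exact sequence of representations is also one of bimodules. It thus induces a natural isomorphism between the corresponding functors on determinant categories, and naturality with respect to the morphism $\mathbf{z}_L$ is property (1).

For a general adic ring we have $K_1(\Lambda)=\varprojlim K_1(\Lambda/I^n)$ by \cite[Proposition 1.5.1]{FK}. So the compatible trivializations $\mathbf{z}_{\Lambda/I^n}(T/TI^n)$ come from a unique $\mathbf{z}_\Lambda(T)$. Properties (1) and (2) hold, since they can be checked over finite quotients.

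(Step 3) Let $M$ be a motive with a projective $\fA$-structure. Tensor Equation \ref{eq_twist} over $\fE/p^k$ with $T_p/p^k$. This shows that $\mathbf{z}_M\otimes_{\fE_p}T_p$ and $\mathbf{z}_{\fA_p}(T_p)$ agree modulo $p^k$ for all $k$. Hence, they are equal, and (3) follows from Step 1.
\end{proof}

\appendix

\section{Two complementary examples}

\begin{example}[The constant in Theorem \ref{thm2} is needed]
\label{ex_sharp}Let $p$ be odd and $\Lambda:=\Z_p+p^2M_p(\Z_p)$. A test of rank $pm$ sends $u\in\Q_p^\times$ to the constant $u^m$, so $C(\Lambda)=\Z_p^\times$. On the other hand,
\[
\nr(\Lambda^\times)=(\Z_p^\times)^p\cdot(1+p^2\Z_p)
\]
has index $p$ and does not contain $1+p$. So the integer $N(d)$ of Theorem \ref{thm2} is divisible by every odd prime $p\leq\sqrt{d}$.
\end{example}

\begin{example}[The Artin motives are needed]
Let $p$ be any odd prime and $\Lambda:=\Z_p+pM_2(\Z_p)$. Again $C(\Lambda)=\Z_p^\times$, while $\nr(\Lambda^\times)$ is the group of squares. Thus, for a motive $M$ with a projective structure over $\Z+pM_2(\Z)$, the ETNC predicts the value of a Legendre symbol which no commutative order acting on a motive $M\otimes P$ detects, however large $p$ is. The proof of Theorem \ref{thm1} determines this symbol through a Brauer lift of the residual Galois representation.
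\end{example}

\end{document}
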